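\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,hmargin={2.7cm,2.7cm},vmargin={3.3cm,2.3cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rel}{Rel}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RKHS}{\mathcal{K}}
\newcommand{\Ww}{\mathcal{W}_w}
\newcommand{\unif}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{On dual molecules and step functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C15, 42C40, 43A15, 46E22}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Romero, van Velthoven and Voigtlaender that
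sufficiently dense reproducing kernels on a locally compact group admit a dual frame of
molecules. Their continuity hypothesis, although it concerns only absolute values, provides
phases with which a function can be approximated by the step function of its samples.
Iterating this approximation produces the dual frame together with an explicit envelope.
The proof uses no frame operator, no almost tight frames and no algebra of localized kernels.
The companion theorems on Riesz sequences, canonical duals and Parseval frames follow by the
same method.
\end{abstract}

\maketitle

\section{Introduction}

For a suitable wavelet $\psi$, Calder\'on's formula recovers $f \in L^2(\R)$ from its inner
products with all the functions $\psi_{b,a} = a^{-1/2}\psi((\cdot - b)/a)$. If $\Lambda$ is a
sufficiently fine grid of parameters $(b,a)$, the coefficients on $\Lambda$ already suffice:
\[
  f = \sum_{\lambda \in \Lambda} \langle f, \psi_\lambda \rangle \, \widetilde{\psi}_\lambda .
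\]
Moreover, the functions $\widetilde{\psi}_\lambda$ can be taken to be \emph{molecules}: each
of them is concentrated near the position and scale $\lambda$, uniformly in $\lambda$
\cite{memoir}. Coorbit theory \cite{FG,Gr} provides such expansions for integrable group
representations, and molecules were defined in that generality in \cite{GP}. Romero, van
Velthoven and Voigtlaender \cite{RVV} proved that the dual system can always be chosen to
consist of molecules, and they did so for a large class of reproducing kernel Hilbert spaces
(RKHS). The purpose of this article is to prove their theorem more simply.

\subsection{Main results}

Let $G$ be a $\sigma$-compact locally compact group, and let $\RKHS \subset L^2(G)$ be a RKHS
with kernel $k(x,y) = k_y(x)$. Decay is measured by the amalgam space $\Ww$ attached to a
fixed submultiplicative weight $w$; see Section~\ref{sub:envelopes}. A family
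$(h_\lambda)_{\lambda \in \Lambda}$ in $\RKHS$, indexed by points of $G$, is a \emph{system of
molecules} with \emph{envelope} $\Phi \in \Ww$ if
\begin{equation}\label{eq:molecule}
  |h_\lambda(x)| \leq \min \{ \Phi(\lambda^{-1}x), \Phi(x^{-1}\lambda) \},
  \qquad x \in G, \ \lambda \in \Lambda .
\end{equation}
The hypotheses (BD), (LOC) and (WUC) below are those of \cite{RVV}. They are recalled in
Section~\ref{sub:RKHS}.

\subsubsection{Sampling and frames}

The main theorem is \cite[Theorem~1.1]{RVV}. We state it in a slightly stronger form, in which
the envelope does not depend on $\Lambda$ and the expansions require no separation.

\begin{theorem}\label{thm:main}
  Let $\RKHS$ satisfy \textup{(LOC)} and \textup{(WUC)}. There are a compact unit neighborhood
  $U \subset G$ and $\Phi \in \Ww$ with the following property. For every countable $\Lambda$
  with $G = \bigcup_{\lambda \in \Lambda} \lambda U$, there is a system of molecules
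  $(h_\lambda)_{\lambda \in \Lambda}$ with envelope $\Phi$ such that
  \begin{equation}\label{eq:expansions}
    f = \sum_{\lambda \in \Lambda} f(\lambda) \, h_\lambda
      = \sum_{\lambda \in \Lambda} \langle f, h_\lambda \rangle \, k_\lambda ,
    \qquad f \in \RKHS ,
  \end{equation}
  both series converging unconditionally in $\RKHS$. If
  $\sup_{x \in G} \#(\Lambda \cap xU) < \infty$ (which implies countability), then
  $(k_\lambda)_{\lambda \in \Lambda}$ and $(h_\lambda)_{\lambda \in \Lambda}$ are dual frames.
\end{theorem}

\subsubsection{Interpolation and Riesz sequences}

The method also covers the other results stated in the introduction of \cite{RVV}. The first
of them is \cite[Theorem~1.2]{RVV}.

\begin{theorem}\label{thm:riesz}
  Let $\RKHS$ satisfy \textup{(BD)} and \textup{(LOC)}. There is a compact unit neighborhood
  $K \subset G$ such that, whenever the sets $\lambda K$, $\lambda \in \Lambda$, are pairwise
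  disjoint, $(k_\lambda)_{\lambda \in \Lambda}$ is a Riesz sequence. Its biorthogonal system
  in $\overline{\operatorname{span}} \{ k_\lambda : \lambda \in \Lambda \}$ is a system of
  molecules, and this subspace has an orthonormal basis of molecules indexed by $\Lambda$.
\end{theorem}

\subsubsection{Canonical duals and Parseval frames}

The last statement contains \cite[Theorems~1.3 and~1.4]{RVV}. It involves the uniformity
$\unif(\Lambda;U)$, defined in Section~\ref{sub:sets}.

\begin{theorem}\label{thm:canonical}
  Let $\RKHS$ satisfy \textup{(LOC)} and \textup{(WUC)}. There are a compact unit neighborhood
  $U \subset G$ and $\delta > 0$ such that, for every relatively separated $U$-dense $\Lambda$:
  \begin{enumerate}[label=\textup{(\roman*)}]
    \item $\RKHS$ has a Parseval frame of molecules indexed by $\Lambda$;
    \item if $\unif(\Lambda;U) \leq 1 + \delta$, then $(k_\lambda)_{\lambda \in \Lambda}$ is a
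          frame for $\RKHS$ and its canonical dual is a system of molecules.
  \end{enumerate}
  Moreover, sets $\Lambda$ as in \textup{(ii)} exist.
\end{theorem}

\subsection{Technical overview and related work}

\subsubsection{The earlier proofs}

The proof of Theorem~\ref{thm:main} in \cite{RVV} inverts a frame operator. It shows that
suitably weighted kernels form an almost tight frame (Lemma~5.1 there), and that the frame
operator has a kernel whose envelope is independent of $\Lambda$ (Lemma~4.9). It then sets up
an algebra of localized kernels (Lemma~4.2), proves a local holomorphic calculus for it
(Theorem~4.3), and checks that the algebra preserves molecules (Lemma~4.9 again). The later
treatment of quasi-Banach coorbit spaces in \cite{VV} follows the same plan.

\subsubsection{The present proof}

We invert the passage from a function to the step function of its samples. Partition $G$ into
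cells $U_\lambda \subset \lambda U$, let $P$ be the orthogonal projection onto $\RKHS$, and put
\begin{equation}\label{eq:formula}
  e_\lambda = \one_{U_\lambda} \sgn k_\lambda , \qquad
  Rf = Pf - \sum_{\lambda \in \Lambda} \langle f, k_\lambda \rangle \, e_\lambda , \qquad
  h_\lambda = \sum_{n=0}^\infty P R^n e_\lambda .
\end{equation}
Two observations show that this is the required dual frame. First, testing (WUC) on just two
reproducing kernels shows that $k_x$ is close to a unimodular multiple of $k_\lambda$ for
$x \in U_\lambda$ (Lemma~\ref{lem:phase}). This gives $|Rf| \leq |f| \ast \varphi$ with
$\varphi$ small in $L^1_w$, and that one inequality yields both the convergence and the decay
in \eqref{eq:formula}. Second, the resulting bound for $P R^n e_\lambda$ is a convolution
product whose two outer factors, coming from $e_\lambda$ and from $P$, absorb the local suprema
in the definition of $\Ww$ (Lemma~\ref{lem:envelope}). Hence the powers of $R$ need only be
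controlled in $L^1_w$.

\subsubsection{Sources of the ingredients}

Approximation by step functions, followed by a Neumann series, is the classical method of
Feichtinger and Gr\"ochenig \cite{FG,Gr}. The closest precedent is the work of Nashed and Sun
\cite[Theorem~3.1 and Corollary~3.2]{NS}. On $\R^d$, without weights or phases, they iterate
the operator $R$ (up to sign) and obtain a convolution-dominated reconstruction operator. They
assume that the oscillation of $k$ itself is small, which (WUC) does not imply. Phase
corrections of the oscillation appear in \cite{HWB}, \cite[Lemma~3.3]{RVV} and
\cite[Proposition~6.6]{VV}; the point here is that (WUC) itself supplies the phase. From
\cite{RVV} we borrow the truncation \eqref{eq:truncation}, which is the first step in the proof
of their Theorem~4.3, and the construction in Appendix~\ref{sec:appendix}. The maximal function
inequality behind Lemma~\ref{lem:envelope} is standard for amalgam spaces;
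cf.~\cite[Section~2.3]{RVV}. No result of these papers is assumed.

\subsection{Structure of the article}

Sections~\ref{sec:prelim} and~\ref{sec:RKHS} contain the definitions and one lemma each. These
two lemmas and Section~\ref{sub:main} make up the entire proof of Theorem~\ref{thm:main}.
Theorem~\ref{thm:canonical} is proved in Section~\ref{sub:canonical} and the appendix, and
Theorem~\ref{thm:riesz} in Section~\ref{sec:riesz}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Fix a left Haar measure $\mu$ on $G$ and an open, symmetric, relatively compact neighborhood
$Q$ of the identity $e$. Write $L_y F = F(y^{-1} \cdot)$ and $F^\vee(x) = F(x^{-1})$, and call
$F$ \emph{symmetric} if $F^\vee = F$. For complex $\zeta \neq 0$ let
$\sgn \zeta = \zeta/|\zeta|$, and let $\sgn 0 = 1$.

The weight $w : G \to [1,\infty)$ is measurable and satisfies $w(xy) \leq w(x) w(y)$. The norm
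of $L^1_w$ is $\|F\|_w = \int |F| \, w \, d\mu \geq \|F\|_1$. Such a weight is bounded on
compact sets. Indeed, $B = \{ w + w^\vee \leq n \}$ has positive measure for large $n$, so
$B B^{-1}$ is a unit neighborhood by the Steinhaus--Weil theorem, and $w \leq n^2$ there.

For the convolution $F \ast H(x) = \int F(z) H(z^{-1}x) \, d\mu(z)$ we use associativity, the
inclusion $L^1 \ast L^\infty \subset C(G)$, and the elementary rules
\[
  L_y(F \ast H) = (L_y F) \ast H , \qquad
  (F \ast H)^\vee = H^\vee \ast F^\vee , \qquad
  \|F \ast H\|_w \leq \|F\|_w \|H\|_w .
\]
If $\varphi \geq 0$ is symmetric, the Cauchy--Schwarz inequality gives
$(|f| \ast \varphi)^2 \leq \|\varphi\|_1 \, (|f|^2 \ast \varphi)$, and hence
\begin{equation}\label{eq:young}
  \big\| |f| \ast \varphi \big\|_2 \leq \|\varphi\|_1 \, \|f\|_2 .
\end{equation}

\subsection{Discrete sets and covers}\label{sub:sets}

A family $\Lambda$ in $G$ may contain repetitions. It is \emph{$U$-dense} if the sets
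$\lambda U$ cover $G$, and \emph{relatively separated} if
$\rel(\Lambda) := \sup_x \#(\Lambda \cap xQ) < \infty$. The latter property is unchanged if $Q$
is replaced by any relatively compact unit neighborhood, and it forces $\Lambda$ to be
countable.

A \emph{disjoint cover} is a partition of $G$ into (possibly empty) Borel sets
$U_\lambda \subset \lambda U$. If $U$ is compact and $\Lambda$ is countable and $U$-dense, one
is obtained by enumerating $\Lambda$ and removing from each $\lambda U$ its predecessors. The
\emph{uniformity} $\unif(\Lambda;U)$ is the infimum of all $C$ for which some disjoint cover
satisfies $\mu(U_\lambda) \leq C \mu(U_{\lambda'})$ for all $\lambda, \lambda' \in \Lambda$.

\subsection{Envelope classes}\label{sub:envelopes}

Set
\[
  MF(x) = \sup_{p,q \in Q} |F(pxq)|
  \qquad \text{and} \qquad
  \Ww = \{ F \in C(G) : MF \in L^1_w \} .
\]
This is the two-sided amalgam space of \cite{RVV}. The function $MF$ is lower semicontinuous,
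and it is symmetric if $F$ is. Note that $M\one_Q = \one_{Q^3} \in L^1_w$. Since
$\mu(Q) |F(x)| \leq \int_{xQ} MF \, d\mu$, every $F$ with $MF \in L^1_w$ is bounded and
vanishes at infinity.

\begin{lemma}\label{lem:envelope}
  Let $F, \varphi, H : G \to [0,\infty)$ be measurable and symmetric, with $MF, MH \in L^1_w$
  and $\|\varphi\|_w < 1$. Define
  \[
    \Psi = \Psi[F,\varphi,H] := \sum_{n=0}^\infty F \ast \varphi^{\ast n} \ast H ,
  \]
  the term for $n = 0$ being $F \ast H$. Then $\Phi := \Psi + \Psi^\vee \in \Ww$. In
  particular, the bounds $|h_\lambda| \leq L_\lambda \Psi$ imply the molecule condition
  \eqref{eq:molecule}.
\end{lemma}

\begin{proof}
  The function $\Psi$ is continuous, being the convolution of
  $\sum_n F \ast \varphi^{\ast n} \in L^1$ with $H \in L^\infty$. In a convolution product, left
  translations act on the first factor and right translations on the last. Therefore
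  $M(F \ast \varphi^{\ast n} \ast H) \leq MF \ast \varphi^{\ast n} \ast MH$, and
  \[
    \|M\Psi\|_w \leq \frac{\|MF\|_w \, \|MH\|_w}{1 - \|\varphi\|_w} .
  \]
  The same applies to $\Psi^\vee = \Psi[H,\varphi,F]$.
\end{proof}

\subsection{Frames and Riesz sequences}

A family $(g_\lambda)$ in $\RKHS$ is a \emph{Bessel sequence} if
$\sum_\lambda |\langle f, g_\lambda \rangle|^2 \leq C \|f\|_2^2$ on $\RKHS$. It is a
\emph{frame} if, in addition, $Sf = \sum_\lambda \langle f, g_\lambda \rangle g_\lambda$ is
invertible on $\RKHS$. In that case $(S^{-1} g_\lambda)$ is its \emph{canonical dual}, and
$(S^{-1/2} g_\lambda)$ is a \emph{Parseval frame}, that is, a frame with frame operator $I$.
Two Bessel sequences related as in \eqref{eq:expansions} are both frames, by the
Cauchy--Schwarz inequality, and are called \emph{dual}. A \emph{Riesz sequence} is a family
whose Gram matrix is bounded and invertible on $\ell^2$.

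\section{Localized reproducing kernels}\label{sec:RKHS}

\subsection{Kernel conditions}\label{sub:RKHS}

Let $\RKHS$ be a closed separable subspace of $L^2(G)$ on which the point evaluations are
defined and bounded, so that $f(x) = \langle f, k_x \rangle$ with $k_x \in \RKHS$. With
$k(x,y) = \langle k_y, k_x \rangle$, the orthogonal projection onto $\RKHS$ is
\[
  Pf(x) = \langle f, k_x \rangle = \int_G k(x,z) f(z) \, d\mu(z) .
\]
We consider the following conditions.
\begin{itemize}[leftmargin=4.5em]
  \item[(BD)] The diagonal $k(x,x)$ is bounded, and $\alpha := \inf_x k(x,x) > 0$.
  \item[(LOC)] For some non-negative $\Theta \in \Ww$, one has
        $|k(x,y)| \leq \Theta(y^{-1}x)$ for all $x,y \in G$.
  \item[(WUC)] For some non-negative $\Theta' \in \Ww$ and some $\eta : G \to [0,\infty)$ with
        $\eta(x) \to 0$ as $x \to e$,
        \[
          \big| |f(x)|^2 - |f(y)|^2 \big|
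          \leq \eta(y^{-1}x) \int_G |f(z)|^2 \, \Theta'(z^{-1}y) \, d\mu(z) ,
          \qquad f \in \RKHS, \ x,y \in G .
        \]
\end{itemize}

Condition (LOC) is assumed from now on. Since $|k(x,y)| = |k(y,x)|$, we may replace $\Theta$ by
$\min\{\Theta, \Theta^\vee\}$ and take it to be symmetric. With $\beta := \Theta(e)$ we have
$\|k_x\|_2^2 \leq \beta$, and so $|k| \leq \beta$. Moreover, $|Pf| \leq |f| \ast \Theta$
everywhere, and
\begin{equation}\label{eq:shift}
  |k(x',y')| \leq M\Theta(y^{-1}x) \qquad \text{for } x' \in xQ, \ y' \in yQ .
\end{equation}
By dominated convergence, the symmetric functions
\begin{equation}\label{eq:truncation}
  \varphi_\eps := \min \{ \eps, \, 2 M\Theta \}
  \qquad \text{satisfy} \qquad
  \|\varphi_\eps\|_w \to 0 \quad \text{as } \eps \downarrow 0 .
\end{equation}

\subsection{From absolute values to phases}

\begin{lemma}\label{lem:phase}
  Assume \textup{(LOC)} and \textup{(WUC)}. For every $\eps > 0$ there is a compact unit
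  neighborhood $U \subset Q$ such that
  \begin{equation}\label{eq:phase}
    \big| k(x,z) - \sgn (k(x,y)) \, k(y,z) \big| \leq \varphi_\eps(z^{-1}x) ,
    \qquad y,z \in G, \ x \in yU .
  \end{equation}
\end{lemma}

\begin{proof}
  Put $a = k(x,x)$, $b = k(y,y)$, $c = |k(x,y)|$ and $t = \eta(y^{-1}x) \|\Theta'\|_\infty$.
  For $f = k_x$ and for $f = k_y$, condition (WUC) gives
  \[
    |a^2 - c^2| \leq t a \qquad \text{and} \qquad |c^2 - b^2| \leq t b .
  \]
  Hence $a - c \leq t$: this is trivial if $a \leq c$, and otherwise follows on dividing by
  $a + c$. Likewise $b - c \leq t$. With $\gamma = \sgn k(x,y)$, we obtain
  \begin{equation}\label{eq:close}
    \| k_x - \overline{\gamma} \, k_y \|_2^2 = a + b - 2c \leq 2t .
  \end{equation}
  The left-hand side of \eqref{eq:phase} equals
  $|\langle k_z, k_x - \overline{\gamma} \, k_y \rangle| \leq (2 \beta t)^{1/2}$, which is at
  most $\eps$ when $y^{-1}x$ lies in a sufficiently small $U \subset Q$. It is also at most
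  $2 M\Theta(z^{-1}x)$, by \eqref{eq:shift}.
\end{proof}

\begin{remark}
  In \cite[Lemma~3.3]{RVV}, uniform continuity of $x \mapsto k_x$ up to a phase is given as a
  sufficient condition for (WUC). By \eqref{eq:close} it is also necessary. In particular, it
  holds for the weighted Fock spaces of \cite[Example~3.4]{RVV}.
\end{remark}

\section{Dual frames of molecules}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:main}

Fix $\eps > 0$ such that $\varphi := \varphi_\eps$ satisfies $\|\varphi\|_w < 1$, and take $U$
from Lemma~\ref{lem:phase}. Let $\Lambda$ be countable and $U$-dense, with disjoint cover
$(U_\lambda)_{\lambda \in \Lambda}$.

\medskip

\textbf{Step 1.} \emph{(Construction).}
For $f \in L^2(G)$ define, pointwise,
\[
  e_\lambda = \one_{U_\lambda} \sgn k_\lambda , \qquad
  Af = \sum_{\lambda \in \Lambda} \langle f, k_\lambda \rangle \, e_\lambda , \qquad
  Rf = Pf - Af .
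\]
For $x \in U_\lambda$ we have
$Rf(x) = \int_G \big[ k(x,z) - \sgn(k(x,\lambda)) \, k(\lambda,z) \big] f(z) \, d\mu(z)$. Thus,
by Lemma~\ref{lem:phase},
\begin{equation}\label{eq:key}
  |Rf| \leq |f| \ast \varphi .
\end{equation}
By \eqref{eq:young}, $R$ has norm less than $1$ on $L^2(G)$; in particular, $A$ is bounded. Set
\[
  T = P (I - R)^{-1} \qquad \text{and} \qquad h_\lambda = T e_\lambda \in \RKHS .
\]
Since $(I - R) P = AP = A$, we have $TA = P$.

\medskip

\textbf{Step 2.} \emph{(Envelope).}
The series $h_\lambda = \sum_n P R^n e_\lambda$ converges in $\RKHS$, hence at every point. From
$|e_\lambda| \leq L_\lambda \one_Q$, \eqref{eq:key} and $|Pf| \leq |f| \ast \Theta$, we get
\[
  |h_\lambda|
  \leq \sum_{n=0}^\infty (L_\lambda \one_Q) \ast \varphi^{\ast n} \ast \Theta
  = L_\lambda \Psi[\one_Q, \varphi, \Theta] .
\]
By Lemma~\ref{lem:envelope}, the $h_\lambda$ are molecules, with an envelope independent of
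$\Lambda$.

\medskip

\textbf{Step 3.} \emph{(Expansions).}
Every $g \in L^2(G)$ is the unconditionally convergent sum of the pieces $g \one_{U_\lambda}$.
Let $f \in \RKHS$. The pieces of $Af$ are $f(\lambda) e_\lambda$, so
\[
  f = TAf = \sum_{\lambda \in \Lambda} f(\lambda) \, h_\lambda .
\]
The definition of $A$ gives $A^*(g \one_{U_\lambda}) = \langle g, e_\lambda \rangle k_\lambda$.
Taking $g = T^* f$ and using $A^* T^* = P$, we get
\[
  f = A^* T^* f
    = \sum_{\lambda \in \Lambda} \langle T^* f, e_\lambda \rangle \, k_\lambda
    = \sum_{\lambda \in \Lambda} \langle f, h_\lambda \rangle \, k_\lambda .
\]

\medskip

\textbf{Step 4.} \emph{(Bessel bounds).}
The $e_\lambda$ are orthogonal with $\|e_\lambda\|_2^2 \leq \mu(U)$, so
$(h_\lambda) = (T e_\lambda)$ is a Bessel sequence. By \eqref{eq:shift}, each $f \in \RKHS$
satisfies $|f(\lambda)| \leq |f| \ast M\Theta$ on $\lambda Q$. Squaring, integrating over
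$\lambda Q$, summing and using \eqref{eq:young} yields
\[
  \mu(Q) \sum_{\lambda \in \Lambda} |f(\lambda)|^2
  \leq \rel(\Lambda) \, \|M\Theta\|_1^2 \, \|f\|_2^2 .
\]
If $\Lambda$ is relatively separated, the two families are therefore dual frames. \qed

\subsection{Proof of Theorem~\ref{thm:canonical}}\label{sub:canonical}

Here and in Section~\ref{sec:riesz}, we use that for $s \in \{\frac12, 1\}$ and a self-adjoint
operator $E$ with $\|E\| < 1$,
\begin{equation}\label{eq:binomial}
  (I - E)^{-s} = \sum_{n=0}^\infty a_n E^n ,
  \qquad a_n = \frac{s (s+1) \cdots (s+n-1)}{n!} \in (0,1] .
\end{equation}

Choose $\eps > 0$ so small that, with $\varphi := \varphi_{2\eps}$, the symmetric function
\[
  \psi := \varphi \ast \Theta + \Theta \ast \varphi + \varphi \ast \varphi
\]
satisfies $\|\psi\|_w < 1$. Take $U$ from Lemma~\ref{lem:phase} for this $\eps$, and take
$\delta \in (0,1)$ with $\delta \beta \leq \eps$.

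Given a disjoint cover $(U_\lambda)$ and numbers $c_\lambda \in [1 - \delta, 1]$, define $A$ and
$R$ as in Step~1, with $c_\lambda e_\lambda$ in place of $e_\lambda$. The integral kernel of $R$
changes by at most $\delta\beta \leq \eps$, and it is still bounded by $2 M\Theta(z^{-1}x)$.
Thus \eqref{eq:key} holds. Since $\varphi$ is symmetric,
\[
  |\langle R^* g, f \rangle|
  \leq \langle |g|, |f| \ast \varphi \rangle
  = \langle |g| \ast \varphi, |f| \rangle ,
  \qquad f, g \in L^2(G),
\]
so that also $|R^* g| \leq |g| \ast \varphi$ almost everywhere. Consequently, the self-adjoint
operator
\[
  E := P - A^* A = PR + R^* P - R^* R
\]
satisfies $|Ef| \leq |f| \ast \psi$ almost everywhere, and $\|E\| < 1$ by \eqref{eq:young}.

Now $A^* A f = \sum_\lambda \tau_\lambda \langle f, k_\lambda \rangle k_\lambda$, where
$\tau_\lambda = c_\lambda^2 \, \mu(U_\lambda) \leq \mu(U)$. Hence $E$ maps into $\RKHS$, and
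$(\tau_\lambda^{1/2} k_\lambda)$ is a frame with frame operator $S = (I - E)|_{\RKHS}$. By
\eqref{eq:binomial} and $|k_\lambda| \leq L_\lambda \Theta$,
\[
  |S^{-s} k_\lambda|
  \leq \sum_{n=0}^\infty |P E^n k_\lambda|
  \leq L_\lambda \Psi[\Theta, \psi, \Theta] ,
  \qquad s \in \{ \tfrac12, 1 \} .
\]
So $(S^{-s} k_\lambda)$ is a system of molecules, by Lemma~\ref{lem:envelope}.

(i) Take $c_\lambda = 1$. Then $(\tau_\lambda^{1/2} S^{-1/2} k_\lambda)$ is a Parseval frame of
molecules.

(ii) Choose the cover so that $\mu(U_\lambda) \leq (1 + 2\delta) \mu(U_{\lambda'})$ for all
$\lambda, \lambda'$. Then $\tau := \inf_\lambda \mu(U_\lambda) > 0$, and
$c_\lambda := (\tau / \mu(U_\lambda))^{1/2}$ lies in
$[(1 + 2\delta)^{-1/2}, 1] \subset [1 - \delta, 1]$. With this choice all $\tau_\lambda$ equal
$\tau$. Hence $(k_\lambda)$ is a frame with canonical dual $(\tau S^{-1} k_\lambda)$.

The existence of sets as in (ii) is Lemma~\ref{lem:uniform}. \qed

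\section{Dual Riesz sequences of molecules}\label{sec:riesz}

For interpolation, we view sequences as step functions and apply Lemma~\ref{lem:envelope} once
more.

\begin{proof}[Proof of Theorem~\ref{thm:riesz}]
  Set
  \[
    \varphi = \frac{\varphi_\eps}{\alpha \, \mu(Q)}
    \qquad \text{and} \qquad
    H = \frac{M\Theta}{\alpha^{1/2} \mu(Q)} ,
  \]
  with $\eps$ so small that $\|\varphi\|_w < 1$. Covering $Q^2$ by finitely many sets $Q x_i$,
  and by finitely many sets $y_j Q$, gives $MM\Theta \leq \sum_{i,j} M\Theta(x_i \cdot y_j)$.
  As $L^1_w$ is translation invariant, $MH \in L^1_w$. Choose a compact $K \supset Q$ such that
  $\Theta \leq \eps$ outside $K$.

  Suppose that the sets $\lambda K$ are pairwise disjoint. For $c \in \ell^2(\Lambda)$ put
  $c^\sharp = \sum_\lambda |c_\lambda| \one_{\lambda Q}$, so that
  $\|c^\sharp\|_2^2 = \mu(Q) \|c\|_{\ell^2}^2$. Let $u_\lambda = k_\lambda / \|k_\lambda\|_2$
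  and $Dc = \sum_\lambda c_\lambda u_\lambda$. By \eqref{eq:shift}, we have
  $|u_\lambda(x)| \leq \alpha^{-1/2} M\Theta(y^{-1}x)$ for $y \in \lambda Q$. Averaging over $y$
  and summing gives
  \begin{equation}\label{eq:D}
    |Dc| \leq c^\sharp \ast H
  \end{equation}
  for finitely supported $c$. By \eqref{eq:young}, $D$ extends to a bounded map
  $\ell^2(\Lambda) \to \RKHS$, and \eqref{eq:D} persists because convergence in $\RKHS$ implies
  pointwise convergence.

  The matrix $E = I - D^* D$ has zero diagonal. If $\lambda \neq \nu$, then
  $\nu^{-1} \lambda \notin K$, so $|k(\lambda,\nu)| \leq \eps$. Together with \eqref{eq:shift},
  this gives $|E_{\lambda,\nu}| \leq \alpha^{-1} \varphi_\eps(y^{-1}x)$ for $x \in \lambda Q$ and
  $y \in \nu Q$. Averaging over $y$ and summing as before,
  \begin{equation}\label{eq:E}
    (Ec)^\sharp \leq c^\sharp \ast \varphi .
  \end{equation}
  Hence $\|E\| < 1$ by \eqref{eq:young}. So $(u_\lambda)$ is a Riesz sequence, and by (BD) so
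  is $(k_\lambda)$.

  Let $(\delta_\lambda)$ be the standard basis of $\ell^2(\Lambda)$, and put
  $g^{(s)}_\lambda = D (D^* D)^{-s} \delta_\lambda$ for $s \in \{\frac12, 1\}$. By
  \eqref{eq:binomial}, \eqref{eq:D} and \eqref{eq:E},
  \[
    |g^{(s)}_\lambda|
    \leq \sum_{n=0}^\infty |D E^n \delta_\lambda|
    \leq L_\lambda \Psi[\one_Q, \varphi, H] .
  \]
  Both families are thus systems of molecules in the range of $D$, which is the closed span of
  the $k_\lambda$. Since $D (D^* D)^{-1/2}$ is an isometry onto this range,
  $(g^{(1/2)}_\lambda)$ is an orthonormal basis for it. Since
  $D^* g^{(1)}_\lambda = \delta_\lambda$, the molecules $g^{(1)}_\lambda / \|k_\lambda\|_2$ are
  biorthogonal to $(k_\lambda)$.
\end{proof}

\appendix

\section{Sets of small uniformity}\label{sec:appendix}

The following lemma is used only for the last sentence of Theorem~\ref{thm:canonical}. The
statement and the construction are those of \cite[Lemma~5.4]{RVV}.

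\begin{lemma}\label{lem:uniform}
  For every compact unit neighborhood $U$ and every $\delta > 0$, some relatively separated
  $U$-dense set $\Lambda$ satisfies $\unif(\Lambda;U) \leq 1 + \delta$.
\end{lemma}

\begin{proof}
  If $G$ is discrete, take $\Lambda = G$. Otherwise $\mu$ has no atoms. By Sierpi\'nski's
  theorem, a Borel set of finite measure then has Borel subsets of every smaller measure.

  Let $V$ be a compact symmetric unit neighborhood with $V^4 \subset U$. Let $X \subset G$ be
  maximal such that the sets $xV$, $x \in X$, are disjoint. Then $X$ is countable and
  $V^2$-dense. Assigning each point outside $XV$ to the first set $xV^2$ that contains it, we
  obtain a Borel partition $(W_x)_{x \in X}$ of $G$ with $xV \subset W_x \subset xV^2$.

  Fix an integer $N \geq 1/\delta$ and put $t = \mu(V)/N$. Split each $W_x$ into
  $\lfloor \mu(W_x)/t \rfloor \geq N$ Borel pieces of equal measure. Every piece has measure in
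  $[t, (1 + \delta) t]$. Let $\Lambda$ consist of one point from each piece. The piece containing
  $\lambda$ lies in $\lambda V^4 \subset \lambda U$, so $\Lambda$ is $U$-dense and
  $\unif(\Lambda;U) \leq 1 + \delta$. The pieces belonging to the points of $\Lambda \cap yQ$
  are disjoint subsets of $yQU$, whence $\rel(\Lambda) \leq \mu(QU)/t$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{FG}
H.~G. Feichtinger and K.~Gr\"ochenig,
\emph{Banach spaces related to integrable group representations and their atomic
decompositions. I}, J. Funct. Anal. \textbf{86} (1989), 307--340.

\bibitem{memoir}
J.~E. Gilbert, Y.~S. Han, J.~A. Hogan, J.~D. Lakey, D.~Weiland and G.~Weiss,
\emph{Smooth molecular decompositions of functions and singular integral operators},
Mem. Amer. Math. Soc. \textbf{156} (2002), no.~742.

\bibitem{Gr}
K.~Gr\"ochenig,
\emph{Describing functions: atomic decompositions versus frames},
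Monatsh. Math. \textbf{112} (1991), 1--42.

\bibitem{GP}
K.~Gr\"ochenig and M.~Piotrowski,
\emph{Molecules in coorbit spaces and boundedness of operators},
Studia Math. \textbf{192} (2009), 61--77.

\bibitem{HWB}
N.~Holighaus, C.~Wiesmeyr and P.~Balazs,
\emph{Continuous warped time-frequency representations -- coorbit spaces and discretization},
arXiv:1503.05439.

\bibitem{NS}
M.~Z. Nashed and Q.~Sun,
\emph{Sampling and reconstruction of signals in a reproducing kernel subspace of
$L^p(\mathbb{R}^d)$}, J. Funct. Anal. \textbf{258} (2010), 2422--2452; arXiv:0911.0844.

\bibitem{RVV}
J.~L. Romero, J.~T. van Velthoven and F.~Voigtlaender,
\emph{On dual molecules and convolution-dominated operators},
J. Funct. Anal. \textbf{280} (2021), no.~10; arXiv:2001.09609.

\bibitem{VV}
J.~T. van Velthoven and F.~Voigtlaender,
\emph{Coorbit spaces associated to quasi-Banach function spaces and their molecular
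decomposition}, arXiv:2203.07959.

\end{thebibliography}

\end{document}
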